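\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Pathwise uniqueness for stochastic evolution equations:\\ a short proof without BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Addona, Masiero and Priola on pathwise uniqueness, and Lipschitz dependence on the initial condition, for stochastic evolution equations in Hilbert spaces whose H\"older drift lies in the range of the noise operator. The original proof goes through a family of infinite dimensional backward SDEs. Here the key identity is obtained by differentiating one expectation in time and applying Girsanov's theorem. Backward equations, martingale representation, Malliavin calculus and an It\^o formula for the solution are not needed, and neither are approximating groups. We also show that the hypothesis of the theorem on the associated Kolmogorov equation follows from controllability estimates alone. This removes two supplementary assumptions of the original work.
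\end{abstract}

\section{Introduction}

\subsection{Problem and main result}

Let $H$ and $U$ be real separable Hilbert spaces. We study the equation
\begin{equation}\label{eq:sde}
\left\{
\begin{array}{ll}
dX_t=AX_t\,dt+GC(t,X_t)\,dt+G\,dW_t, & t\in[0,T],\\[1mm]
X_0=x\in H,
\end{array}\right.
\end{equation}
where $A$ generates a strongly continuous semigroup on $H$, $G\in L(U;H)$, and $W$ is a cylindrical Wiener process on $U$. The map $C:[0,T]\times H\to U$ is bounded, continuous and H\"older continuous in $x$. The requirement that the drift be of the form $GC$ is known as the structure condition.

The main result of Addona, Masiero and Priola \cite[Theorem 4.2]{AMP} states that, under a hypothesis on an associated Kolmogorov equation, two solutions driven by the same noise and starting at $x_1$ and $x_2$ satisfy
\begin{equation}\label{eq:lip}
\sup_{t\in[0,T]}\E|X^1_t-X^2_t|^2\le c\,|x_1-x_2|^2 .
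\end{equation}
In particular, pathwise uniqueness holds. We prove this theorem under slightly weaker assumptions (Theorem \ref{thm:main}). The whole proof is contained in Sections \ref{sec:OU} and \ref{sec:uniq}, and it uses no result of \cite{AMP}.

In \cite{AMP} the hypothesis on the Kolmogorov equation is derived from controllability estimates together with one of two further assumptions. The first is a Hilbert--Schmidt bound on the minimal energy operator. The second is self-adjointness of $A$, with a condition such as summability of the components of the drift. We show that neither is necessary (Theorem \ref{thm:kolm}).

Pathwise uniqueness for H\"older drifts in Hilbert spaces goes back to Da Prato and Flandoli \cite{DF}, who used a Zvonkin transformation. The method of backward SDEs was introduced by Masiero and Priola \cite{MP} for generators of groups, and was extended to semigroups in \cite{AMP}. Addona and Bignamini \cite{AB1,AB2} relax the structure condition by applying It\^o's formula to finite dimensional approximations. They obtain \eqref{eq:lip} in \cite{AB2}, assuming that $A$ has an exhausting sequence of finite dimensional invariant subspaces and that the drift satisfies a summability condition. For self-adjoint $A$ with discrete spectrum, neither the structure condition nor summability is needed: see \cite{ABOS}, the stochastic sewing approach of \cite{ABGS}, and, for singular drifts, \cite{LYL}. These later results rely on spectral properties of $A$, so they do not contain the theorem considered here.

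\subsection{Strategy of the proof}

Fix a time $\tau$ and let $u$ be a mild solution of the backward Kolmogorov equation of \eqref{eq:sde} on $[0,\tau]$, with source $F$ and terminal value zero. Everything rests on the identity
\begin{equation}\label{eq:rep}
\int_0^\tau F(s,X_s)\,ds=u(0,x)+\int_0^\tau\nabla^Gu(s,X_s)\,dW_s .
\end{equation}
For $F(s,\cdot)=e^{(\tau-s)A}GC(s,\cdot)$, the left-hand side is the drift term in the mild form of \eqref{eq:sde}. The right-hand side is Lipschitz in $x$ and $X$, so It\^o's isometry and a Gronwall argument give \eqref{eq:lip}. The identity and this way of using it are taken from \cite{MP,AMP}.

The difficulty is that $u$ is not regular enough for It\^o's formula, and $X$ need not be a semimartingale. In \cite{AMP}, $A$ is approximated by generators of groups, and for each of them an $H$-valued backward SDE is solved by the theory of \cite{HP}. That equation is linked to $u$ by the martingale representation theorem. The integrand is then identified through the joint quadratic variation results of \cite{FT}, which rest on Malliavin calculus.

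We instead check \eqref{eq:rep} in expectation, under sufficiently many measures. For each \emph{deterministic} function $k$, Girsanov's theorem gives a measure under which $X$ solves the linear equation with forcing $Gk$. Under that measure the two sides of \eqref{eq:rep} have the same mean, and seeing this takes only one derivative of $u$. Relative to the case $k=0$, the densities of these measures are the Gaussian exponentials, which form a total set in $L^2$. Hence the two sides are equal.

The ingredients are classical. Totality of the exponentials is the usual starting point for It\^o's representation theorem, and identifying an integrand by a Girsanov perturbation is in the spirit of Bismut \cite{Bis}. Lemma \ref{lem:dynkin} is an elementary parabolic relative of the generalized Dynkin formula of Federico and Gozzi \cite{FG}. An It\^o--Tanaka trick based on the Clark--Ocone formula appears in \cite{CDR}.

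\subsection{Plan of the paper}

Section \ref{sec:abs} contains the hypotheses and two standard facts on Wiener processes. Section \ref{sec:OU} treats the linear equation with deterministic forcing. In Section \ref{sec:uniq} we prove \eqref{eq:rep} and the main theorem. The last two sections are not needed for that proof. Section \ref{sec:kolm} verifies the hypothesis on the Kolmogorov equation, and Section \ref{sec:app} applies the result to heat equations. Statement numbers from \cite{AMP} refer to its arXiv version, where our $C$ is called $\widetilde C$.

\subsection{Notations}

We write $L(U;H)$ for the bounded operators and $L_2=L_2(U;H)$ for the Hilbert--Schmidt operators, and $(e_j)$ is an orthonormal basis of $H$. The symbols $B_b$, $C_b$ and $C_b^\beta$ denote bounded Borel, bounded continuous and bounded $\beta$-H\"older functions. The norm of $C_b^\beta$ is $\|\Phi\|_\beta=\|\Phi\|_\infty+[\Phi]_\beta$. The G\^ateaux derivative in $x$ is $\nabla$, and we put $\nabla_zu=(\nabla u)z$ and $\nabla^Gu=(\nabla u)G$.

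The class $\cG^{0,1}_\tau$ consists of the functions $u\in C_b([0,\tau]\times H;H)$ which are G\^ateaux differentiable in $x$, with $\nabla u:[0,\tau]\times H\to L(H)$ bounded and strongly continuous. For such $u$, the map $(t,x,z)\mapsto\nabla u(t,x)z$ is continuous.

\section{The abstract equation}\label{sec:abs}

We fix $T>0$. The first assumption is Hypothesis 2.1 of \cite{AMP}.

\begin{hypothesis}\label{hyp:1}
\begin{enumerate}[(i)]
\item $A$ generates a strongly continuous semigroup $(e^{tA})_{t\ge0}$ on $H$, and $G\in L(U;H)$.
\item $\int_0^Tt^{-2\alpha}\|e^{tA}G\|_{L_2}^2\,dt<\infty$ for some $\alpha\in(0,1/2)$.
\item $C\in C_b([0,T]\times H;U)$, and $K:=\sup_{t\le T}\|C(t,\cdot)\|_\beta<\infty$ for some $\beta\in(0,1)$.
\end{enumerate}
\end{hypothesis}

Set $M=\sup_{t\le T}\|e^{tA}\|$. By (ii), the stochastic convolution $\int_0^te^{(t-s)A}G\,dW_s$ has a continuous version \cite[Section 5.3]{DZ}. Its law $\mu_t$ is centred Gaussian with covariance $Q_t=\int_0^te^{sA}GG^*e^{sA^*}ds$.

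A \emph{weak mild solution} of \eqref{eq:sde} is a continuous adapted process $X$, on a stochastic basis $(\Omega,\cF,(\cF_t),\P)$ carrying a cylindrical $(\cF_t)$-Wiener process $W$, such that
\begin{equation}\label{eq:mild}
X_t=e^{tA}x+\int_0^te^{(t-s)A}GC(s,X_s)\,ds+\int_0^te^{(t-s)A}G\,dW_s,\qquad t\in[0,T].
\end{equation}

For $\Phi\in B_b(H;H)$ and $f\in C_b([0,\tau]\times H;H)$, define the Ornstein--Uhlenbeck semigroup and its potential by
\[
R_t\Phi(x)=\int_H\Phi(e^{tA}x+y)\,\mu_t(dy),\qquad
V_\tau f(t,x)=\int_t^\tau R_{s-t}[f(s,\cdot)](x)\,ds .
\]
The Kolmogorov equation on $[0,\tau]$ with source $F$ is, in mild form,
\begin{equation}\label{eq:kolm}
u=V_\tau\big[F+\nabla^Gu\,C\big].
\end{equation}

\begin{hypothesis}\label{hyp:2}
\begin{enumerate}[(A)]
\item The operators $A_n$, $n\ge1$, generate strongly continuous semigroups on $H$. They satisfy $\sup_n\sup_{t\le T}\|e^{tA_n}\|<\infty$, and $e^{tA_n}x\to e^{tA}x$ for all $x\in H$ and $t\in[0,T]$.
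\item There are $L\ge0$ and a nonnegative $h\in L^1(0,T)$ with the following property. For every $n$ and every $\tau\in(0,T]$, equation \eqref{eq:kolm} with
\[
F(s,x)=e^{(\tau-s)A_n}GC(s,x)
\]
has a solution $u=u_n^\tau\in\cG^{0,1}_\tau$ such that $\nabla^Gu\in B_b([0,\tau]\times H;L_2)$ and, for $x,y\in H$ and $t\in(0,\tau)$,
\begin{align}
|u(0,x)-u(0,y)|&\le L|x-y|,\label{eq:B1}\\
\|\nabla^Gu(t,x)-\nabla^Gu(t,y)\|_{L_2}^2&\le h(\tau-t)|x-y|^2.\label{eq:B2}
\end{align}
\end{enumerate}
\end{hypothesis}

\begin{remark}
This is Hypothesis 2.4 of \cite{AMP} with two requirements dropped: the $A_n$ need not generate groups, and $u_n^\tau$ need not be unique. In particular, $A_n=A$ is allowed. As in the proof of \cite[Theorem 4.2]{AMP}, one function $h$ serves for all terminal times.
\end{remark}

We shall use two standard facts. For a bounded predictable $U$-valued process $b$ on $[0,\tau]$, put
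\[
\mathcal E(b,W)=\exp\Big(\int_0^\tau\langle b_s,dW_s\rangle-\frac12\int_0^\tau|b_s|^2ds\Big).
\]

\medskip\noindent\textbf{Girsanov's theorem} (\cite[Chapter 10]{DZ}, \cite[Proposition 7.1]{On}). \emph{The measure $\mathcal E(b,W)\,\P$ is a probability equivalent to $\P$. Under it, $W'=W-\int_0^\cdot b_s\,ds$ is a cylindrical $(\cF_t)$-Wiener process on $[0,\tau]$. Moreover, $\int_0^\tau\Psi\,dW'=\int_0^\tau\Psi\,dW-\int_0^\tau\Psi b\,ds$ for every predictable $\Psi$ with $\int_0^\tau\|\Psi\|_{L_2}^2ds<\infty$ a.s.}

\medskip\noindent\textbf{Totality of the exponentials} (cf.\ \cite[Lemma 1.1.2]{Nu}). \emph{Let $\xi\in L^2(\P)$ be measurable for the completed $\sigma$-field generated by $W$ on $[0,\tau]$. If $\E[\mathcal E(k,W)\,\xi]=0$ for every deterministic $k\in C([0,\tau];U)$, then $\xi=0$ a.s.}

\medskip
Indeed, the image of the signed measure $\xi\,\P$ under any finite family of variables $\int_0^\tau\langle k,dW\rangle$ has zero Laplace transform, so it vanishes. These variables generate the $\sigma$-field in question.

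\section{Ornstein--Uhlenbeck processes with deterministic forcing}\label{sec:OU}

\begin{lemma}\label{lem:dynkin}
Assume Hypothesis \ref{hyp:1}. Let $\tau\in(0,T]$ and $f\in C_b([0,\tau]\times H;H)$, and suppose that $u=V_\tau f$ belongs to $\cG^{0,1}_\tau$. Let $k\in C([0,\tau];U)$ and, on any stochastic basis, let $Y$ be the continuous process
\[
Y_t=e^{tA}x+\int_0^te^{(t-s)A}Gk_s\,ds+\int_0^te^{(t-s)A}G\,dW_s .
\]
Then
\begin{equation}\label{eq:dynkin}
\E\int_0^\tau\big[f(s,Y_s)-\nabla^Gu(s,Y_s)k_s\big]\,ds=u(0,x).
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(t)=\E\,u(t,Y_t)$ is continuous, with $\psi(0)=u(0,x)$ and $\psi(\tau)=0$. We compute its right derivative at a fixed $t<\tau$ by switching off the forcing after time $t$. For $r\in[t,\tau]$, put
\[
d_r=\int_t^re^{(r-s)A}Gk_s\,ds,\qquad \eta_r=Y_r-d_r .
\]
For $t\le r\le s\le\tau$, the variable $\eta_s-e^{(s-r)A}\eta_r=\int_r^se^{(s-\sigma)A}G\,dW_\sigma$ is independent of $\cF_r$ and has law $\mu_{s-r}$. So, by the definition of $u$,
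\[
\E\,u(r,\eta_r)=\E\int_r^\tau f(s,\eta_s)\,ds,\qquad r\in[t,\tau].
\]
At $r=t$ the left-hand side is $\psi(t)$. Hence $\psi(t)=\E\,u(r,\eta_r)+\E\int_t^rf(s,\eta_s)\,ds$. Since $\psi(r)=\E\,u(r,\eta_r+d_r)$, we get
\[
\psi(r)-\psi(t)=\E\int_0^1\nabla u(r,\eta_r+\theta d_r)\,d_r\;d\theta-\E\int_t^rf(s,\eta_s)\,ds .
\]
As $r\downarrow t$, we have $d_r/(r-t)\to Gk_t$ and $\eta_r\to Y_t$ a.s. Dividing by $r-t$ and using dominated convergence, we find
\[
\psi'_+(t)=\E\big[\nabla^Gu(t,Y_t)k_t-f(t,Y_t)\big].
\]
The right-hand side is continuous on $[0,\tau]$, and a continuous function with a continuous right derivative is of class $C^1$. Integrating over $[0,\tau]$ gives \eqref{eq:dynkin}.
\end{proof}

\section{Pathwise uniqueness for the nonlinear equation}\label{sec:uniq}

\begin{proposition}\label{prop:rep}
Assume Hypothesis \ref{hyp:1}. Let $\tau\in(0,T]$ and $F\in C_b([0,\tau]\times H;H)$. Let $u\in\cG^{0,1}_\tau$ solve \eqref{eq:kolm}, with $\nabla^Gu\in B_b([0,\tau]\times H;L_2)$. Then every weak mild solution $X$ of \eqref{eq:sde} satisfies \eqref{eq:rep} a.s.
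\end{proposition}

\begin{proof}
The function $f=F+\nabla^Gu\,C$ is bounded and continuous, and $u=V_\tau f$. Let $N$ be the left-hand side of \eqref{eq:rep} minus the right-hand side.

By Girsanov's theorem, $\widehat W=W+\int_0^\cdot C(s,X_s)\,ds$ is a cylindrical Wiener process on $[0,\tau]$ under a probability $\widehat\P$ equivalent to $\P$, and
\begin{align*}
X_t&=e^{tA}x+\int_0^te^{(t-s)A}G\,d\widehat W_s,\\
N&=\int_0^\tau f(s,X_s)\,ds-u(0,x)-\int_0^\tau\nabla^Gu(s,X_s)\,d\widehat W_s .
\end{align*}
The first formula shows that $X$ is adapted to the completed filtration of $\widehat W$. The second then shows that $N\in L^2(\widehat\P;H)$ is measurable for the completed $\sigma$-field of $\widehat W$ on $[0,\tau]$.

Now let $k\in C([0,\tau];U)$ be deterministic. Under $\P^k=\mathcal E(k,\widehat W)\,\widehat\P$, the process $W^k=\widehat W-\int_0^\cdot k_s\,ds$ is a cylindrical Wiener process, and $X$ is the process $Y$ of Lemma \ref{lem:dynkin} driven by $W^k$. Moreover,
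\[
N=\int_0^\tau\big[f(s,X_s)-\nabla^Gu(s,X_s)k_s\big]ds-u(0,x)-\int_0^\tau\nabla^Gu(s,X_s)\,dW^k_s .
\]
The stochastic integral has mean zero under $\P^k$, so Lemma \ref{lem:dynkin} gives
\[
\widehat\E\big[\mathcal E(k,\widehat W)\,N\big]=\E^k[N]=0 .
\]
Since $k$ is arbitrary, totality of the exponentials, applied to each $\langle N,e_j\rangle$, yields $N=0$ a.s.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}. There is a constant $c$, depending only on $T$, $M$, $L$ and $h$, with the following property. If $X^1$ and $X^2$ are weak mild solutions of \eqref{eq:sde} starting at $x_1,x_2\in H$, on the same stochastic basis and with the same $W$, then
\[
\sup_{t\in[0,T]}\E|X^1_t-X^2_t|^2\le c\,|x_1-x_2|^2 .
\]
In particular, pathwise uniqueness holds for \eqref{eq:sde}.
\end{theorem}

\begin{proof}
Put $\varphi(t)=\E|X^1_t-X^2_t|^2$. This function is bounded and continuous, because $C$ is bounded and the noise terms in \eqref{eq:mild} cancel. Fix $\tau\in(0,T]$ and let
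\[
D_n=e^{\tau A}(x_1-x_2)+\int_0^\tau e^{(\tau-s)A_n}G\big[C(s,X^1_s)-C(s,X^2_s)\big]ds .
\]
By (A) and dominated convergence, $D_n\to X^1_\tau-X^2_\tau$ a.s. By Proposition \ref{prop:rep} with $u=u_n^\tau$,
\[
D_n=e^{\tau A}(x_1-x_2)+u(0,x_1)-u(0,x_2)+\int_0^\tau\big[\nabla^Gu(s,X^1_s)-\nabla^Gu(s,X^2_s)\big]dW_s .
\]
Fatou's lemma, It\^o's isometry, \eqref{eq:B1} and \eqref{eq:B2} give
\[
\varphi(\tau)\le\liminf_{n\to\infty}\E|D_n|^2\le(M+L)^2|x_1-x_2|^2+\int_0^\tau h(\tau-s)\varphi(s)\,ds .
\]
Choose $\lambda\ge0$ with $\int_0^Te^{-\lambda r}h(r)\,dr\le\frac12$, and let $S=\sup_{t\le T}e^{-\lambda t}\varphi(t)$. Multiplying the last inequality by $e^{-\lambda\tau}$, we obtain
\[
S\le(M+L)^2|x_1-x_2|^2+\tfrac12S .
\]
This proves the estimate with $c=2e^{\lambda T}(M+L)^2$. If $x_1=x_2$, the continuous processes $X^1$ and $X^2$ are therefore indistinguishable.
\end{proof}

\begin{remark}
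Weak solutions exist by Girsanov's theorem. As noted in \cite{AMP}, the Yamada--Watanabe theorem of \cite{On} then provides a unique strong mild solution for every $x\in H$. The H\"older continuity of $C$ has played no role so far. It serves only to verify Hypothesis \ref{hyp:2}.
\end{remark}

\section{Analytic results on the Kolmogorov equation}\label{sec:kolm}

We now derive Hypothesis \ref{hyp:2} from the following condition. It is implied by Hypotheses 5.1 and 5.3 of \cite{AMP}, after multiplying $\Lambda_1$ and $\Lambda_2$ by a constant.

\begin{hypothesis}[Controllability]\label{hyp:3}
For $t\in(0,T]$ we have ${\rm Im}\,e^{tA}\subseteq{\rm Im}\,Q_t^{1/2}$, and $\Gamma(t)=Q_t^{-1/2}e^{tA}$ satisfies
\[
\|\Gamma(t)\|_{L(H)}\le\Lambda_1(t),\qquad\|\Gamma(t)G\|_{L(U;H)}\le\Lambda_2(t).
\]
Here $\Lambda_1,\Lambda_2:(0,T]\to[1,\infty)$ are measurable and $\Lambda_1^{1-\beta}\Lambda_2\in L^1(0,T)$.
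\end{hypothesis}

Under this hypothesis, differentiation of the Cameron--Martin density gives the classical formula \cite[Theorem 9.26]{DZ}
\begin{equation}\label{eq:CM}
\nabla_zR_t\Phi(x)=\int_H\langle\Gamma(t)z,Q_t^{-1/2}y\rangle\,\Phi(e^{tA}x+y)\,\mu_t(dy)
\end{equation}
for bounded Borel $\Phi$, real or $H$-valued. Here $y\mapsto\langle v,Q_t^{-1/2}y\rangle$ is a centred Gaussian variable under $\mu_t$, with variance at most $|v|^2$.

The point of the next lemma is that the \emph{operator} norm of $\Gamma(t)G$ already controls the \emph{Hilbert--Schmidt} norm of $\nabla^GR_t\Phi$. This is a form of Bessel's inequality. Part (b) is the interpolation estimate of \cite[Lemma 5.6]{AMP}, which we prove by inf-convolution, following \cite{LL,ABGS}.

\begin{lemma}\label{lem:smooth}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:3}. For $t\in(0,T]$, $x,x'\in H$ and $\Phi\in C_b^\beta(H;H)$:
\begin{enumerate}[(a)]
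\item $\|\nabla^GR_t\Phi(x)\|_{L_2}\le\Lambda_2(t)\|\Phi\|_\infty$;
\item $\|\nabla R_t\Phi(x)\|_{L(H)}\le(M+1)\Lambda_1(t)^{1-\beta}[\Phi]_\beta$;
\item $\|\nabla^GR_t\Phi(x')-\nabla^GR_t\Phi(x)\|_{L_2}\le M(M+1)\Lambda_1(\tfrac t2)^{1-\beta}\Lambda_2(\tfrac t2)[\Phi]_\beta|x'-x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\phi_j=\langle\Phi,e_j\rangle$. By \eqref{eq:CM} and the Cauchy--Schwarz inequality,
\[
\big|(\nabla^GR_t\Phi(x))^*e_j\big|_U^2=\sup_{|a|_U\le1}|\nabla_{Ga}R_t\phi_j(x)|^2\le\Lambda_2(t)^2R_t[\phi_j^2](x).
\]
Sum over $j$, using $\sum_j\phi_j^2=|\Phi|^2$ and the fact that an operator and its adjoint have the same Hilbert--Schmidt norm.

(b) By homogeneity we may assume $[\Phi]_\beta\le1$. Let $\phi=\langle\Phi,e\rangle$ with $|e|=1$, let $\delta=1/\Lambda_1(t)$, and put
\[
\phi_\delta(x)=\inf_{y\in H}\big\{\phi(y)+\delta^{\beta-1}|x-y|\big\}.
\]
Then $\phi_\delta$ is $\delta^{\beta-1}$-Lipschitz, and $0\le\phi-\phi_\delta\le\sup_{r\ge0}(r^\beta-\delta^{\beta-1}r)\le\delta^\beta$. The first property gives $|\nabla R_t\phi_\delta|\le M\delta^{\beta-1}$. The second, with \eqref{eq:CM}, gives $|\nabla R_t(\phi-\phi_\delta)|\le\Lambda_1(t)\delta^\beta=\delta^{\beta-1}$. Add these bounds and take the supremum over $e$.

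(c) Let $\Psi=R_{t/2}\Phi$ and $\Theta=\Psi\big(\cdot+e^{tA/2}(x'-x)\big)-\Psi$. By (b),
\[
\|\Theta\|_\infty\le M(M+1)\Lambda_1(\tfrac t2)^{1-\beta}[\Phi]_\beta|x'-x| .
\]
The semigroup property gives $R_{t/2}\Theta=R_t\Phi(\cdot+x'-x)-R_t\Phi$. It remains to apply (a) to $\Theta$ at time $t/2$.
\end{proof}

\begin{theorem}\label{thm:kolm}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:3}. Then Hypothesis \ref{hyp:2} holds with $A_n=A$ and with a constant function $h$.
\end{theorem}

\begin{proof}
The function
\[
g(r)=(M+1)^2\big[\Lambda_1(r)^{1-\beta}\Lambda_2(r)+\Lambda_1(\tfrac r2)^{1-\beta}\Lambda_2(\tfrac r2)\big]
\]
is integrable on $(0,T)$. Since $\Lambda_1,\Lambda_2\ge1$, it dominates the three coefficients in Lemma \ref{lem:smooth}. Fix $\lambda\ge0$ so large that $\kappa=\int_0^Te^{-\lambda r}g(r)\,dr$ satisfies $3K\kappa\le\frac12$. For $\tau\in(0,T]$, let $E$ be the Banach space of all $f\in C_b([0,\tau]\times H;H)$ with
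\[
\|f\|_E=\sup_{t\le\tau}e^{-\lambda(\tau-t)}\|f(t,\cdot)\|_\beta<\infty .
\]

Let $f\in E$ and $u=V_\tau f$. Then $u$ is bounded and continuous, and by Lemma \ref{lem:smooth}(b) we may differentiate under the integral:
\[
\nabla_zu(t,x)=\int_0^{\tau-t}\nabla_zR_r[f(t+r,\cdot)](x)\,dr .
\]
For fixed $r$, the integrand is continuous in $(t,x)$ by \eqref{eq:CM}, and it is bounded by a multiple of $g(r)|z|$. Hence $u\in\cG^{0,1}_\tau$. Integrating the estimates of Lemma \ref{lem:smooth}, we obtain for $x\ne x'$
\begin{equation}\label{eq:three}
\max\Big\{\|\nabla u(t,x)\|_{L(H)},\ \|\nabla^Gu(t,x)\|_{L_2},\ \frac{\|\nabla^Gu(t,x')-\nabla^Gu(t,x)\|_{L_2}}{|x'-x|}\Big\}\le\kappa e^{\lambda(\tau-t)}\|f\|_E .
\end{equation}
The map $\nabla^Gu$ is Borel with values in the separable space $L_2$, because its matrix entries are continuous.

A function bounded by $b$ and $b$-Lipschitz has $C^\beta_b$ norm at most $3b$. So \eqref{eq:three} shows that the linear map
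\[
\mathcal Kf=\nabla^G(V_\tau f)\,C
\]
sends $E$ into $E$, with norm at most $3K\kappa\le\frac12$.

The source $F(s,x)=e^{(\tau-s)A}GC(s,x)$ belongs to $E$, and $\|F\|_E\le MK\|G\|$. Thus $f=(I-\mathcal K)^{-1}F$ satisfies $f=F+\mathcal Kf$ and $\|f\|_E\le2MK\|G\|$. The function $u=V_\tau f$ then solves \eqref{eq:kolm}. By \eqref{eq:three}, it satisfies (B) with $L=2MK\|G\|\kappa e^{\lambda T}$ and $h\equiv L^2$, neither of which depends on $\tau$.
\end{proof}

\begin{corollary}\label{cor:main}
Under Hypotheses \ref{hyp:1} and \ref{hyp:3}, the conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

In \cite{AMP} this conclusion requires, in addition, either Hypothesis 5.13, that $\Lambda_2(t)$ control $\|\Gamma(t)G\|_{L_2}$, or Hypothesis 5.16. The latter asks that $A$ be self-adjoint with compact resolvent, and that $G$ be Hilbert--Schmidt or the components of $C$ satisfy a summability condition.

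\section{Applications}\label{sec:app}

Corollary \ref{cor:main} reduces pathwise uniqueness to Hypothesis \ref{hyp:3}, which concerns a linear deterministic control problem. For damped beam and wave equations that problem is studied in \cite{AMP,AB2}, and we do not revisit it. For heat equations it can be solved explicitly.

Let $A=\Delta$ on $U=H=L^2([0,\pi]^d)$ with Dirichlet conditions, or on the functions of zero mean with periodic conditions. Let $G=(-\Delta)^{-\gamma/2}$ with $\gamma\ge0$, and consider
\begin{equation}\label{eq:heat}
dX_t=\Delta X_t\,dt+(-\Delta)^{-\gamma/2}C(t,X_t)\,dt+(-\Delta)^{-\gamma/2}dW_t .
\end{equation}

\begin{corollary}
Let $C$ satisfy Hypothesis \ref{hyp:1}(iii). If $1+\gamma>d/2$ and $\beta>\gamma/(1+\gamma)$, then \eqref{eq:lip} and pathwise uniqueness hold for \eqref{eq:heat}.
\end{corollary}

\begin{proof}
Choose $(e_j)$ so that $Ae_j=-\nu_je_j$, with $\nu_j\asymp j^{2/d}$. The integral in Hypothesis \ref{hyp:1}(ii) is at most a multiple of $\sum_j\nu_j^{2\alpha-1-\gamma}$, which is finite for small $\alpha$. The operators $\Gamma(t)$ and $\Gamma(t)G$ are diagonal, with
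\[
|\Gamma(t)e_j|^2=\frac{2\nu_j^{1+\gamma}}{e^{2\nu_jt}-1}\le\frac{c_\gamma}{t^{1+\gamma}},\qquad
|\Gamma(t)Ge_j|^2=\frac{2\nu_j}{e^{2\nu_jt}-1}\le\frac1t .
\]
We may therefore take for $\Lambda_1$ and $\Lambda_2$ multiples of $t^{-(1+\gamma)/2}$ and $t^{-1/2}$. Then $\Lambda_1^{1-\beta}\Lambda_2$ is integrable exactly when $(1-\beta)(1+\gamma)<1$, and Corollary \ref{cor:main} applies.
\end{proof}

For $d=3$, any $\beta>1/3$ is allowed, with $\gamma$ slightly larger than $1/2$. This is the range found in \cite{AMP}, now with no summability condition on $C$. For $\gamma\le1$ and time-independent drifts, pathwise uniqueness in the same range is also proved in \cite{ABGS}, without the structure condition.

\end{document}
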